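\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OG}{\widetilde{G}}
\DeclareMathOperator{\cupl}{cup}
\DeclareMathOperator{\zcl}{zcl}
\DeclareMathOperator{\sg}{sg}

\title{\large WELTER'S GAME AND\\ THE CUP-LENGTH OF GRASSMANNIANS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the growth of the mod 2 cup-length of the Grassmannian of $k$-planes in $\RR^n$.
Uniformly for $2\le k\le n/2$, it equals
\[
 \tfrac14\, n \bigl(\log_2 (k/\log k)\bigr)^2+O(n\log k).
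\]
The proof views a Schubert class as a position in Welter's game and treats each level of the $2$-core tower separately.
We also obtain asymptotic formulas for
(1) oriented Grassmannians;
(2) complex Grassmannians modulo every prime;
(3) the zero-divisor cup-lengths of all these manifolds.
\end{abstract}

\section{Introduction}

\subsection{Cup-length}
Let $p$ be a prime and $G$ a closed connected manifold.
The \emph{cup-length} $\cupl_p(G)$ is the largest $N$ such that some $N$ classes of positive degree in $H^*(G;\FF_p)$ have a nonzero product.
It is the standard lower bound for the Lusternik--Schnirelmann category of $G$.
We write $G_k(\RR^n)$, $\OG_k(\RR^n)$, and $G_k(\CC^n)$ for the real, oriented, and complex Grassmannians, and we always assume that $2\le k\le n/2$.

The problem of finding $\cupl_2(G_k(\RR^n))$ goes back to Berstein \cite{Ber} and Hiller \cite{Hil}.
Stong \cite{Sto} solves it for $k\le4$.
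For $\OG_k(\RR^n)$, Colovi\'c and Prvulovi\'c \cite{CP} settle the case $k=3$, and Suboti\'c \cite{Sub} treats $k=4$.
Zero-divisor cup-lengths are studied for small $k$ by Pave\v{s}i\'c \cite{Pav} and by Jovanovi\'c, Ovaskainen, Prvulovi\'c, and Suboti\'c \cite{JOPS}.
For general $k$, even the order of magnitude appears to be unknown.
The lower bounds that we know of are of order $n$.
The upper bounds, such as those of Korba\v{s} \cite{Kor}, are of order $kn$.

In this paper we show that the true order is $n(\log k)^2$, and we find the first two terms of the asymptotic expansion.

\subsection{Welter's game}
A Schubert class can be recorded by placing $k$ coins on distinct squares among $0,1,\dots,n-1$.
Such an arrangement is a position in Welter's game \cite{Wel}.
Sliding a coin down to an empty square removes a hook from the corresponding Young diagram.

Irie \cite{Iri} computes the Sprague--Grundy number $\sg(\lambda)$ of a diagram $\lambda$ in a $p$-saturation of this game.
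Its $L$th digit in base $p$ is the number, taken modulo $p$, of hooks whose length is divisible by $p^L$.
Using the $p$-core tower, he proves that $\lambda$ contains a diagram with $\sg(\lambda)$ cells whose number of standard tableaux is prime to $p$.
When $\lambda$ is the $k\times(n-k)$ rectangle, Pieri's rule turns this into the statement $c_1^{\sg(\lambda)}\neq0$ in $H^*(G_k(\CC^n);\FF_p)$.

We take from \cite{Iri} the idea behind this result, although we do not use the result itself.
In cohomological terms, $c_1^{p^L}$ moves one coin up by $p^L$ squares.
It therefore acts separately on each residue class modulo $p^L$, and a long product can be controlled one $p$-adic digit at a time.
We choose generators of the whole cohomology ring that all behave in this way.
The $p^L$th power of each generator moves a fixed number of coins through a common distance, which is divisible by $p^L$.
A distance of $n$ or more is impossible, and this gives the upper bound.
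For the lower bound we build a position that can be reached in only one way, with one residue class of squares reserved for each level $L$.

\subsection{Main results}
Let $(G,p)$ be one of the following pairs:
\begin{equation}\label{eq:pairs}
 (G_k(\RR^n),2),\qquad (\OG_k(\RR^n),2),\qquad (G_k(\CC^n),p)\quad\text{with $p$ any prime}.
\end{equation}
Define
\[
 \Phi_p(k)=\frac{(p-1)^2}{2p}\left(\log_p\frac{k}{\log k}\right)^{2},
\]
where $\log$ is the natural logarithm.
All implied constants depend only on $p$.

\begin{thm}\label{thm:main}
For each pair in \eqref{eq:pairs} and all $2\le k\le n/2$,
\[
 \cupl_p(G)=n\,\Phi_p(k)+O(n\log k).
\]
In particular, the mod 2 cup-lengths of $G_k(\RR^n)$ and $\OG_k(\RR^n)$ are both $(\frac14+o(1))\,n(\log_2k)^2$ as $k\to\infty$, uniformly in $n$.
\end{thm}

For $r\ge2$, let $\zcl_{p,r}(G)$ be the largest $N$ such that the $N$th power of the kernel of the multiplication
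$H^*(G;\FF_p)^{\otimes r}\to H^*(G;\FF_p)$ is nonzero.
This \emph{zero-divisor cup-length} is the standard lower bound for the $r$th topological complexity.

\begin{cor}\label{cor:main}
For each pair in \eqref{eq:pairs} and all $2\le k\le n/2$, the following hold:
\begin{enumerate}
\renewcommand{\labelenumi}{\textnormal{(\arabic{enumi})}}
\item The ratio $\cupl_p(G)/(n(\log k)^2)$ lies between two positive constants that depend only on $p$.
\item $\zcl_{p,r}(G)=(r-1)\,n\,\Phi_p(k)+O(rn\log k)$ for every $r\ge2$.
\end{enumerate}
\end{cor}

These results settle the asymptotic form of the problem.
They do not give the exact cup-length for a fixed $k\ge5$, and we leave that question open.
An upper bound with no unspecified constant, valid for every $k$ and $n$, is given in Proposition \ref{prop:upper}.

\subsection{Organization}
Section 2 describes the cohomology rings in terms of coins.
In Section 3 we choose the generators and deduce the upper bound.
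Section 4 introduces rigid pairs and derives the main results from one lemma asserting that such pairs exist.
Section 5 constructs them.

\section{Preliminaries}

\subsection{Notation}
Let $\NN=\{0,1,2,\dots\}$ and $l=n-k$, so that $k\le l$.
For integers $a\le b$, we write $[a,b)$ for $\{a,a+1,\dots,b-1\}$.
The \emph{$L$th digit} of $x\in\NN$ is the coefficient of $p^L$ in its expansion in base $p$.
A positive integer has \emph{level} $L$ if it is divisible by $p^L$ but not by $p^{L+1}$.

\subsection{Positions}
Let $A$ be the ring of symmetric polynomials in $t_1,\dots,t_k$ over $\FF_p$, modulo the span of the Schur polynomials $s_\lambda$ with $\lambda_1>l$.
It is classical that $A\cong H^*(G_k(\CC^n);\FF_p)$, with degrees halved, and that $A\cong H^*(G_k(\RR^n);\FF_2)$ when $p=2$; see \cite{Bor,Ful,Hil}.
We always use the grading of $A$, whose top degree is $kl$.
In degrees at most $l$, the ring $A$ agrees with the polynomial ring on the elementary symmetric polynomials $e_1,\dots,e_k$.
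In the real case $e_i$ is the Stiefel--Whitney class $w_i$.

For $X=(x_1,\dots,x_k)\in\NN^k$, the quotient $\det(t_i^{x_j})/\det(t_i^{j-1})$ is a symmetric polynomial with integer coefficients.
Let $[X]$ be its image in $A$.
Then $[X]$ changes sign when two entries are exchanged, and it vanishes if two entries are equal or some entry is at least $n$.

A \emph{position} is a $k$-subset $X$ of $[0,n)$, which we list in increasing order and regard as a set of coins.
The classes $[X]$ of the positions form the Schubert basis of $A$, and $[X]$ has degree
\[
 \deg X=\sum_{x\in X}x-\binom k2\ \ge 0.
\]
The position $X_0=[0,k)$ satisfies $[X_0]=1$.
If $Q=\sum_\gamma q_\gamma t^\gamma$ is symmetric, then expanding the determinant gives
\begin{equation}\label{eq:action}
 Q\cdot[X]=\sum_\gamma q_\gamma\,[X+\gamma].
\end{equation}
Thus each monomial of $Q$ tells every coin how far to move up.

We need one familiar property of cores.

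\begin{lem}\label{lem:core}
Let $\tau$ be a positive integer.
Two positions of degree less than $\tau$ are equal if they have the same number of coins in each residue class modulo $\tau$.
\end{lem}

\begin{proof}
In such a position no coin can slide down by $\tau$ to an empty square, because the result would have negative degree.
Hence the coins occupy the lowest squares of each residue class.
\end{proof}

\subsection{Moving several coins}
For positive integers $a$ and $c$, define
\[
 E_c(a)=e_c(t_1^a,\dots,t_k^a).
\]
By \eqref{eq:action}, multiplication by $E_c(a)$ moves $c$ distinct coins up by $a$ squares each, in all possible ways.
In $A$ we have
\begin{equation}\label{eq:frob}
 E_c(a)^{p^L}=E_c(ap^L),\qquad\text{and}\qquad E_c(a)=0\quad\text{if } a\ge n.
\end{equation}
The first identity holds in characteristic $p$ for the polynomials themselves.
The second holds because a coin moved by $a\ge n$ leaves the board.

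\subsection{Oriented Grassmannians}\label{sec:gysin}
Let $p=2$, and let $\pi^*\colon A\to H^*(\OG_k(\RR^n);\FF_2)$ be induced by the double covering.
The Gysin sequence shows that $\ker\pi^*=w_1A$, and that the cokernel of $\pi^*$ in degree $j$ is the kernel of $w_1\colon A^j\to A^{j+1}$.
This kernel is zero for $j<l$.
Consequently $H^*(\OG_k(\RR^n);\FF_2)$ is generated as an algebra by $\pi^*A$ and classes of degree at least $l$.

\section{Generators of small height}

\subsection{The generators}
Write a positive integer $i$ as $i=mp^v$ with $p\nmid m$.
Define
\[
 g_i=E_{p^v}(m),
\]
which has degree $i$.
Let $h(i)$ be the least power of $p$ such that $m\,h(i)\ge n$.
Generators of this kind are familiar from the splitting of the Hopf algebra of symmetric functions at a prime; see Husemoller \cite{Hus}.

\begin{lem}\label{lem:gen}
The classes $g_1,\dots,g_k$ generate $A$, and $g_i^{h(i)}=0$.
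\end{lem}

\begin{proof}
The second assertion follows from \eqref{eq:frob}.

For the first, work with symmetric functions over $\mathbb{Q}$, modulo products of two functions of positive degree.
Newton's identity gives $E_1(i)\equiv\pm\, i\,e_i$.
The same identity in the variables $t_j^m$ gives $E_1(mc)\equiv\pm\, c\,E_c(m)$.
Hence $E_c(m)\equiv\pm\, m\,e_{mc}$.
Since $g_i$ is an integral polynomial in the $e_j$, it equals $\pm\,m\,e_i$ plus an integral polynomial in $e_1,\dots,e_{i-1}$.
As $m$ is invertible in $\FF_p$, induction on $i$ shows that $e_i$ is a polynomial in $g_1,\dots,g_i$.
\end{proof}

The choice of generators matters.
For example, if $p=2$ and $n$ is a power of $2$, then $g_3=w_3+w_1w_2+w_1^3$ satisfies $g_3^{n/2}=0$, whereas $w_3^{n/2}\neq0$ for $k\ge3$.

\subsection{An upper bound}
\begin{prop}\label{prop:upper}
For each pair in \eqref{eq:pairs} and each real number $I$ with $1\le I\le k$,
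\[
 \cupl_p(G)\le\frac{kl}{I}+\sum_{1\le i<I}\Bigl(1-\frac iI\Bigr)\bigl(h(i)-1\bigr).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:gen} and Subsection \ref{sec:gysin}, the cohomology ring is generated by the images of the $g_i$ with $i<I$ and by classes of degree at least $I$.
A nonzero product of maximal length may be taken to be a product of these generators.
Let their degrees be $d_1,\dots,d_N$.
Then
\[
 N=\sum_{j}\frac{d_j}{I}+\sum_{j}\Bigl(1-\frac{d_j}{I}\Bigr)\le\frac{kl}{I}+\sum_{j:\,d_j<I}\Bigl(1-\frac{d_j}{I}\Bigr).
\]
Each $g_i$ occurs at most $h(i)-1$ times, and the bound follows.
\end{proof}

For $I=2$ this is a degree count of the type used in \cite{Kor}.
The gain for large $I$ comes from the following estimate.

\begin{lem}\label{lem:sum}
For $1\le I\le k$,
\[
 \sum_{1\le i\le I}\bigl(h(i)-1\bigr)\le\frac{(p-1)^2}{2p}\,n(\log_pI)^2+O\bigl(n(1+\log I)\bigr).
\]
\end{lem}

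\begin{proof}
For $i=mp^v$, the number $h(i)-1$ is the sum of $(p-1)p^L$ over all $L\in\NN$ with $mp^L<n$.
Fix $v$ with $p^v\le I$ and $L$ with $p^L<n$.
The relevant $m$ are prime to $p$ and at most $z=\min(np^{-L},Ip^{-v})$, so there are at most $(1-1/p)z+1$ of them.
The total contribution of $v$ is therefore at most
\[
 \frac{(p-1)^2}{p}\sum_{p^L<n}\min(n,Ip^{L-v})+(p-1)\sum_{p^L<n}p^L .
\]
The second term is at most $pn$.
In the first sum, the minimum equals $n$ only when $np^v/I\le p^L<n$, and this holds for at most $\log_pI-v+1$ values of $L$.
The remaining terms form a geometric progression with sum at most $2n$.
Thus $v$ contributes at most
\[
 \frac{(p-1)^2}{p}\,n(\log_pI-v)+O(n).
\]
Summing over $0\le v\le\log_pI$ gives the result.
\end{proof}

\section{Proof of the main results}

\subsection{Rigid pairs}
To show that a product is nonzero, we look for a position that it reaches in only one way.

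\begin{dfn}[rigid pairs]
Let $U$ and $V$ be disjoint finite subsets of $\NN$, and let $\alpha$ be a multiset of positive integers.
A bijection $f\colon U\to V$ has \emph{type} $\alpha$ if the differences $f(x)-x$, for $x\in U$, form the multiset $\alpha$.
The pair $(U,V)$ is \emph{$\alpha$-rigid} if there is exactly one bijection of type $\alpha$.
\end{dfn}

Consider a product $Q$ of factors $E_c(a)$.
Its \emph{type} is the multiset to which each factor $E_c(a)$ contributes $c$ copies of $a$.
We call $Q$ \emph{carry-free} if, for each $a$, the indices $c$ of the factors $E_c(a)$ add without carry in base $p$.
The next lemma rests on an easy case of the rule for expanding monomial symmetric functions in Schur functions; compare \cite{ER}.

\begin{lem}\label{lem:coeff}
Let $Q$ be a carry-free product of type $\alpha$, and let $X$ be a position.
Suppose that $U\subset X$, that $V\subset[0,n)\setminus X$, and that $(U,V)$ is $\alpha$-rigid.
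Let $Y=(X\setminus U)\cup V$.
Then $[Y]$ has a nonzero coefficient in $Q\cdot[X]$.
\end{lem}

\begin{proof}
Suppose that a monomial $t^\gamma$ of $Q$ contributes to $[Y]$ in \eqref{eq:action}.
Every coin in $U$ must move, because $U\cap Y=\emptyset$.
On the other hand, a monomial of $Q$ involves at most $|\alpha|=|U|$ variables.
Equality holds only if the factors of $Q$ contribute pairwise disjoint sets of variables, and then the nonzero entries of $\gamma$ form the multiset $\alpha$.

It follows that exactly the coins of $U$ move, and that they move by a bijection $U\to V$ of type $\alpha$.
By rigidity, there is exactly one such $\gamma$.
Its coefficient in $Q$ is the product, over all $a$, of the multinomial coefficients formed from the indices $c$ of the factors $E_c(a)$.
Since $Q$ is carry-free, these are prime to $p$ by Lucas' theorem.
\end{proof}

\subsection{A long product}\label{sec:product}
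Let $D$ be the least power of $p$ with $D\ge2\log_pk+2$.
In this subsection, in Subsection \ref{sec:oriented}, and in Section 5, we assume that
\begin{equation}\label{eq:large}
 k\ge4p^3D.
\end{equation}
This excludes only finitely many $k$.
Let $B$ be the least integer with $p^B\ge 2pDn/k$, and let $T$ be the greatest integer with $p^T<n$.
Then $D$ divides $p^B$, and \eqref{eq:large} gives $p^{B+1}<n/2$.
Hence $J=T-B$ is positive.
Moreover,
\begin{equation}\label{eq:J}
 J\le\log_pk\qquad\text{and}\qquad J=\log_p\frac{k}{\log k}+O(1).
\end{equation}

For each level $L$ with $B<L\le T$, let
\[
 c_L=p^{L-B}-1\qquad\text{and}\qquad S_L=\{m\in\NN: 2p\le m\le np^{-L}-2,\ p\nmid m\}.
\]
Define
\begin{equation}\label{eq:P}
 P=\prod_{B<L\le T}\ \prod_{m\in S_L}\ \prod_{0\le v<L-B}E_{p^v}(mp^L)^{p-1}.
\end{equation}
This product is carry-free.
Its type $\alpha$ is the union of the multisets $\alpha_L$, where $\alpha_L$ consists of $c_L$ copies of $mp^L$ for each $m\in S_L$.
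Every element of $\alpha_L$ has level $L$.

\begin{lem}\label{lem:count}
The class $P$ is a product of at least $n\,\Phi_p(k)-O(n\log k)$ classes of positive degree.
\end{lem}

\begin{proof}
By \eqref{eq:frob}, $E_{p^v}(mp^L)=E_{p^v}(m)^{p^L}$.
Hence $P$ is a product of
\[
 N=(p-1)\sum_{B<L\le T}(L-B)\,p^L\,|S_L|
\]
classes of positive degree.
We have $|S_L|\ge(1-1/p)np^{-L}-2p-1$, even when $S_L$ is empty, and $(p-1)\sum_{L\le T} p^L\le pn$.
Therefore
\[
 N\ge\frac{(p-1)^2}{p}\,n\,\frac{J(J+1)}2-(2p+1)pnJ.
\]
Now apply \eqref{eq:J}.
\end{proof}

The lower bound depends on the following lemma, which Section 5 establishes.

\begin{lem}\label{lem:rigid}
Let $R_{B+1},\dots,R_T$ be distinct elements of $[0,D)$.
Then there is an $\alpha$-rigid pair $(U,V)$ such that $U\subset[0,k)$, $V\subset[k,n)$, and every element of $U\cup V$ is congruent modulo $D$ to some $R_L$.
\end{lem}

Such residues $R_L$ exist because $J\le D$.
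Lemmas \ref{lem:rigid} and \ref{lem:coeff}, applied with $X=X_0$, then give
\begin{equation}\label{eq:nonzero}
 P\neq0\quad\text{in }A.
\end{equation}

\subsection{Passing to the double cover}\label{sec:oriented}
For oriented Grassmannians we need a stronger form of \eqref{eq:nonzero}.

\begin{lem}\label{lem:oriented}
If $p=2$, then $P\notin w_1A$.
\end{lem}

\begin{proof}[Proof assuming Lemma \ref{lem:rigid}]
Since $w_1=E_1(1)$ and $2^{T+1}\ge n$, we have $w_1^{2^{T+1}}=0$.
It is therefore enough to show that $w_1^{2^{T+1}-1}P\neq0$.
Let $\tau=2^{B+1}$, and note that $D\mid\tau$ and $\tau<n/2\le l$.
By \eqref{eq:frob},
\[
 w_1^{2^{T+1}-1}P=w_1^{\tau-1}P',\qquad\text{where}\quad P'=P\prod_{B<L\le T}E_1(2^L).
\]
No element of $\alpha$ is a power of $2$.
Hence $P'$ is carry-free, and its type $\alpha'$ is obtained from $\alpha$ by adding one copy of each $2^L$ with $B<L\le T$.
Let
\[
 X_1=[0,k-1)\cup\{k+\tau-2\}.
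\]
This is a position of degree $\tau-1$.

We first find an $\alpha'$-rigid pair that can be applied to $X_1$.
For each $L$ we choose a square $x_L$ with
\begin{equation}\label{eq:extra}
 0\le x_L<k\le x_L+2^L<n.
\end{equation}
We have $k\le 2^T<n$.
Take $x_T=0$, unless $2^T=k+\tau-2$, in which case take $x_T=1$.
Then \eqref{eq:extra} holds, $x_T\neq k-1$, and $x_T+2^T\neq k+\tau-2$.

For $L<T$, the solutions of \eqref{eq:extra} form an interval containing $\min(k,l,2^L,n-2^L)\ge D$ integers.
Thus $x_L$ can be chosen in any residue class modulo $D$.
Since $D\ge2J+2$, we can choose the $J-1$ squares $x_L$ with $L<T$ and the $J$ residues $R_L$ so that they are pairwise incongruent modulo $D$, and none is congruent to $x_T$, $k-1$, or $k-2$.

Take $(U,V)$ from Lemma \ref{lem:rigid}.
Form $U'$ by adding the squares $x_L$ to $U$, and form $V'$ by adding the squares $x_L+2^L$ to $V$.
Then $k-1\notin U'$ and $k+\tau-2\notin V'$, so $U'\subset X_1$ and $V'\cap X_1=\emptyset$.
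Every element of $\alpha'$ is divisible by $D$.
Hence a bijection $U'\to V'$ of type $\alpha'$ sends $x_L$ to $x_L+2^L$ and restricts to a bijection $U\to V$ of type $\alpha$.
Thus $(U',V')$ is $\alpha'$-rigid.
By Lemma \ref{lem:coeff}, the position $Y=(X_1\setminus U')\cup V'$ has a nonzero coefficient in $P'\cdot[X_1]$.

Now expand $w_1^{\tau-1}$ in the classes $[X]$ with $\deg X=\tau-1$.
The coefficient of $[X_1]$ is $1$, since the only way to reach $X_1$ from $X_0$ by unit steps is to move the top coin every time.
Every distance occurring in $P'$ is a multiple of $\tau$.
So if $[Y]$ occurs in $P'\cdot[X]$, then $X$, $Y$, and $X_1$ have the same number of coins in each residue class modulo $\tau$.
Lemma \ref{lem:core} then gives $X=X_1$.
Therefore $[Y]$ has a nonzero coefficient in $w_1^{\tau-1}P'$.
\end{proof}

\subsection{Cup-lengths}
\begin{proof}[Proof of Theorem \ref{thm:main} assuming Lemma \ref{lem:rigid}]
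If $k$ is bounded in terms of $p$, then $\cupl_p(G)\le kl=O(n)$ and $n\,\Phi_p(k)=O(n)$, so the assertion is trivial.
We may thus assume \eqref{eq:large}.

Let $I=k/\log k$.
Then $1\le I\le k$ and $kl/I\le n\log k$.
Proposition \ref{prop:upper} and Lemma \ref{lem:sum} give
\[
 \cupl_p(G)\le n\,\Phi_p(k)+O(n\log k).
\]
For $G_k(\RR^n)$ and $G_k(\CC^n)$, the reverse inequality follows from \eqref{eq:nonzero} and Lemma \ref{lem:count}.
For $\OG_k(\RR^n)$, Lemma \ref{lem:oriented} shows that $\pi^*P\neq0$, and Lemma \ref{lem:count} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1)
For large $k$ this follows from Theorem \ref{thm:main}, which also gives the upper bound for all $k$.
For the remaining $k$ it suffices to show that $\cupl_p(G)\ge\lfloor l/2\rfloor$.
In $A$ we have $e_k^l=[\{l,\dots,n-1\}]\neq0$.
In the oriented case there are inclusions
\[
 \CC P^{\lfloor l/2\rfloor}\subset\OG_2(\RR^{l+2})\subset\OG_k(\RR^n),
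\]
and $w_2$ restricts to the generator of $H^2(\CC P^{\lfloor l/2\rfloor};\FF_2)$.

(2)
Let $H=H^*(G;\FF_p)$, which is a commutative ring.
For $z\in H$, let $z^{(j)}\in H^{\otimes r}$ be $z$ placed in the $j$th factor.
If $z_1\cdots z_N\neq0$ with each $z_i$ homogeneous of positive degree, then
\[
 \prod_{j<r}\prod_{i=1}^N\bigl(z_i^{(j)}-z_i^{(r)}\bigr)\neq0,
\]
because its component of degree zero in the last factor is $(z_1\cdots z_N)^{\otimes(r-1)}\otimes1$.
Hence $\zcl_{p,r}(G)\ge(r-1)\cupl_p(G)$.

Conversely, the kernel of the multiplication is generated as an ideal by the classes $z^{(j)}-z^{(r)}$, where $j<r$ and $z$ runs over algebra generators of $H$.
Use the generators from the proof of Proposition \ref{prop:upper}.
Since $h(i)$ is a power of $p$, we have $(g_i^{(j)}-g_i^{(r)})^{h(i)}=0$.
The top degree of $H^{\otimes r}$ is $rkl$, so a nonzero product has at most $rkl/I$ factors of degree at least $I$.
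Therefore
\[
 \zcl_{p,r}(G)\le\frac{rkl}{I}+(r-1)\sum_{1\le i<I}\bigl(h(i)-1\bigr).
\]
For $k\ge3$, take $I=k/\log k$ and apply Lemma \ref{lem:sum}.
For $k=2$, take $I=1$.
\end{proof}

\section{Proof of Lemma \ref{lem:rigid}}

\subsection{Outline}
For each level $L$ we choose one starting square for every element of $\alpha_L$.
The choice has three features:
\begin{enumerate}
\item All starting squares for level $L$ are congruent to $R_L$ modulo $D$.
This keeps the levels apart.
\item Their $L$th digit is zero.
This prevents a distance of higher level from being used on them.
\item Within each residue class modulo $p^L$, the moves are nested.
This determines the target of each coin.
\end{enumerate}
A move of length $a$ will start near the square $k(n-a)/n$, so that it begins in $[0,k)$ and ends in $[k,n)$.

\subsection{Placing the coins}
Let $q=\lceil pn/k\rceil$.
Then $2p\le q\le 2pn/k$.
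Fix $L$ with $B<L\le T$, and write $c=c_L$.
The definition of $B$ gives
\begin{equation}\label{eq:room}
 Dc\le\frac{kp^L}{2pn}.
\end{equation}
Let $m\in S_L$ and $0\le j<c$.
Put $a=mp^L$, and let $\overline m\in[0,q)$ be the residue of $m$ modulo $q$.
Define
\begin{gather*}
 u(m)=\left\lfloor\frac{k(n-a)}{np^{L+1}}\right\rfloor,\qquad
 z(m,j)=R_L+D(c\,\overline m+j),\\
 x(m,j)=u(m)\,p^{L+1}+z(m,j),\qquad y(m,j)=x(m,j)+a .
\end{gather*}
We have $0\le z(m,j)<Dc(\overline m+1)$.
Since $\overline m+1$ is at most $q$ and also at most $2m$, it follows from \eqref{eq:room} that
\begin{equation}\label{eq:offset}
 z(m,j)<p^L\qquad\text{and}\qquad z(m,j)<\frac{ka}{n}.
\end{equation}

\begin{lem}\label{lem:place}
Let $x=x(m,j)$ and $y=y(m,j)$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textnormal{(\arabic{enumi})}}
\item $0\le x<k\le y<n$.
\item $x\equiv y\equiv R_L\pmod D$.
The $L$th digit of $x$ is zero, and that of $y$ is nonzero.
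\item Let $x'=x(m',j')$ and $y'=y(m',j')$, where $(m',j')\neq(m,j)$ and $m'\ge m$.
If $x'\equiv x\pmod{p^L}$, then $x'<x$ and $y'>y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1)
Clearly $x\ge0$, and \eqref{eq:offset} gives $x<k(n-a)/n+ka/n=k$.
Since $k/n\le1/2$ and $a\ge2p^{L+1}$,
\[
 y>\frac{k(n-a)}{n}-p^{L+1}+a\ge k+\frac a2-p^{L+1}\ge k.
\]
Since $n-a\ge2p^L$, we also have
\[
 y<\frac{n-a}{2}+p^L+a\le n.
\]

(2)
The congruences hold because $D$ divides $p^L$.
The $L$th digit of $x$ is zero because $z(m,j)<p^L$.
Hence the $L$th digit of $y=x+mp^L$ is the residue of $m$ modulo $p$, which is nonzero.

(3)
By \eqref{eq:offset}, the congruence means that $z(m',j')=z(m,j)$.
Thus $j'=j$ and $m'\equiv m\pmod q$, and so $d=m'-m$ is at least $q$.
The two real numbers whose integer parts are $u(m)$ and $u(m')$ differ by $kd/(pn)$.
This difference is at least $1$ because $d\ge q$, and it is at most $d/(2p)$.
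Since $d\ge2p$, we obtain
\[
 1\le u(m)-u(m')<\frac{d}{2p}+1\le\frac dp .
\]
Therefore $0<x-x'<dp^L$, and $y'-y=dp^L-(x-x')>0$.
\end{proof}

\subsection{Rigidity}
\begin{proof}[Proof of Lemma \ref{lem:rigid}]
Let $U_L$ be the set of the squares $x(m,j)$ of level $L$, and let $V_L$ be the set of the corresponding squares $y(m,j)$.
Since $x(m,j)\equiv y(m,j)\pmod{p^L}$, Lemma \ref{lem:place}(3) shows that the $x(m,j)$ are distinct and that the $y(m,j)$ are distinct.
Thus $x(m,j)\mapsto y(m,j)$ is a bijection $f_L\colon U_L\to V_L$ of type $\alpha_L$.
By the same lemma, $f_L$ reverses the order on each residue class modulo $p^L$.

Let $U=\bigcup_LU_L$ and $V=\bigcup_LV_L$.
These unions are disjoint because the $R_L$ are distinct modulo $D$.
Lemma \ref{lem:place}(1) and (2) show that $U$ and $V$ lie where required.
The maps $f_L$ together form a bijection $U\to V$ of type $\alpha$.

Let $f\colon U\to V$ be any bijection of type $\alpha$.
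Every element of $\alpha$ is divisible by $D$, so $f(U_L)=V_L$ for each $L$.

We claim that the restriction of $f$ to $U_L$ has type $\alpha_L$.
By Lemma \ref{lem:place}(2), no element of $U_L$ is congruent modulo $p^{L+1}$ to an element of $V_L$.
Hence $f(x)-x$ has level at most $L$ for every $x\in U_L$.
We now use induction on $L$.
The elements of $\alpha$ of level less than $L$ have all been used on the sets $U_{L'}$ with $L'<L$.
So the differences on $U_L$ have level exactly $L$.
Since $|U_L|=|\alpha_L|$, they exhaust $\alpha_L$, and the claim follows.

By the claim, the restriction of $f$ to $U_L$ preserves residues modulo $p^L$, and
\begin{equation}\label{eq:squares}
 \sum_{x\in U_L}(f(x)-x)^2=\sum_{x\in U_L}(f_L(x)-x)^2 .
\end{equation}
Consider all bijections $\varphi\colon U_L\to V_L$ that preserve residues modulo $p^L$.
Suppose that $x<x'$ lie in one residue class and $\varphi(x)<\varphi(x')$.
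Exchanging these two images increases $\sum(\varphi(x)-x)^2$ by $2(x'-x)(\varphi(x')-\varphi(x))>0$.
The sum is therefore maximal only for the bijection that reverses the order on each residue class, and this bijection is $f_L$.
By \eqref{eq:squares}, $f$ agrees with $f_L$ on $U_L$.
Hence $(U,V)$ is $\alpha$-rigid.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ber} I. Berstein, On the Lusternik--Schnirelmann category of Grassmannians, \emph{Math. Proc. Cambridge Philos. Soc.} 79 (1976), 129--134.
\bibitem{Bor} A. Borel, La cohomologie mod 2 de certains espaces homog\`enes, \emph{Comment. Math. Helv.} 27 (1953), 165--197.
\bibitem{CP} U. A. Colovi\'c and B. I. Prvulovi\'c, Cup-length of oriented Grassmann manifolds via Gr\"obner bases, arXiv:2305.09862.
\bibitem{ER} \"O. E\u{g}ecio\u{g}lu and J. B. Remmel, A combinatorial interpretation of the inverse Kostka matrix, \emph{Linear Multilinear Algebra} 26 (1990), 59--84.
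\bibitem{Ful} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.
\bibitem{Hil} H. L. Hiller, On the cohomology of real Grassmannians, \emph{Trans. Amer. Math. Soc.} 257 (1980), 521--533.
\bibitem{Hus} D. Husemoller, The structure of the Hopf algebra $H_*(BU)$ over a $\mathbb{Z}_{(p)}$-algebra, \emph{Amer. J. Math.} 93 (1971), 329--349.
\bibitem{Iri} Y. Irie, $p$-Saturations of Welter's game and the irreducible representations of symmetric groups, arXiv:1604.07214.
\bibitem{JOPS} M. Jovanovi\'c, V. Ovaskainen, B. I. Prvulovi\'c, and A. Suboti\'c, Heights of Stiefel--Whitney classes and zero-divisor cup-length of some Grassmann manifolds, arXiv:2603.17660.
\bibitem{Kor} J. Korba\v{s}, Bounds for the cup-length of Poincar\'e spaces and their applications, arXiv:math/0511546.
\bibitem{Pav} P. Pave\v{s}i\'c, Topological complexity of real Grassmannians, arXiv:2011.13750.
\bibitem{Sto} R. E. Stong, Cup products in Grassmannians, \emph{Topology Appl.} 13 (1982), 103--113.
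\bibitem{Sub} A. Suboti\'c, Cup-length of oriented Grassmann manifolds $\widetilde G_{n,4}$, arXiv:2612.00495.
\bibitem{Wel} C. P. Welter, The theory of a class of games on a sequence of squares, in terms of the advancing operation in a special group, \emph{Indag. Math.} 16 (1954), 194--200.
\end{thebibliography}

\end{document}
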